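\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\F}{\mathbf F}
\newcommand{\N}{\mathbb N}
\newcommand{\tl}{\trianglelefteq}
\newcommand{\ch}[1]{\mathtt{#1}}
\newcommand{\pr}[1]{\mathsf{#1}}
\newcommand{\bud}[2]{\langle #1\rangle_{\mathtt{#2}}}

\title{The Power of a Fixed Number of Priorities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a priority channel system, a message may erase the messages of lower or equal priority queued directly ahead of it. Haase, Schmitz, and Schnoebelen proved that reachability and termination are $\F_{\varepsilon_0}$-complete when the number of priorities is part of the input. We determine the complexity of both problems for every fixed set of priorities $\{0,\dots,d\}$ with $d\ge1$, and find that they differ. For an explicit ordinal $\kappa_d$, reachability is $\F_{\kappa_d+1}$-complete, whereas termination is $\F_{\kappa_d\cdot\omega}$-complete. With two priorities, these classes are $\F_{\omega^\omega+1}$ and $\F_{\omega^{\omega+1}}$.
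\end{abstract}

\section{Introduction}

\emph{Channel systems} describe finite-state agents that exchange messages through unbounded fifo queues. Perfect queues can simulate a Turing tape, but unreliable ones often leave room for algorithmic verification. If any message may be lost, reachability and termination are decidable~\cite{AJ96}, and both are complete for the fast-growing class $\F_{\omega^\omega}$~\cite{CS08,SS11}.

In the \emph{priority channel systems} (PCSs) of Haase, Schmitz, and Schnoebelen~\cite{HSS14}, losses obey a policy. Messages have priorities in $\{0,\dots,d\}$, and a message can only be erased by its successor in the queue, whose priority must be at least as high. The main theorem of~\cite{HSS14} is that reachability and termination are $\F_{\varepsilon_0}$-complete.

That theorem lets the \emph{level} $d$ grow with the input, whereas a protocol normally fixes its priorities once and for all. At a fixed level the known bounds are far apart. Write $\Omega_k$ for a tower of $k$ $\omega$'s. The Hardy computers of \cite[Lemma~5.6]{HSS14} then reach about $F_{\Omega_{d-1}}$, and the upper bound of \cite[Corollary~4.2]{HSS14} is about $F_{\Omega_{2d+2}}$. Balasubramanian and Schmidt~\cite{BS26} recently obtained a level-by-level classification for another model, nested reset counter systems, and observed that tight bounds for the priority ordering were still missing.

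We close this gap for every $d\ge1$. Reachability is $\F_{\kappa_d+1}$-complete and termination is $\F_{\kappa_d\cdot\omega}$-complete, where
\[
\kappa_1=\omega^\omega,\qquad \kappa_2=\omega^{\omega^{\omega^\omega+1}},\qquad
\kappa_{d+1}=\omega^{\omega^{\kappa_d+\cdots+\kappa_1+1}}.
\]
Termination is as hard as the underlying well-quasi-ordering permits, and reachability is strictly easier. Informally, a system cannot detect the end of a channel that makes unrestricted use of the top priority. A sufficiently rich channel can therefore be ignored in the search for a shortest run, although it can still sustain very long runs.

The proofs draw on several earlier ideas. The decomposition of the priority ordering and its order types are due to Sch\"utte and Simpson~\cite{SS85}; see also~\cite{RVW17}. We bound bad sequences with the residuals of Schmitz and Schnoebelen~\cite{SS11}. For reachability, we combine this bound with Rackoff's induction on the dimension~\cite{Rac78,LS21}. The lower bounds use the budgeted and restarted simulations known from lossy counter machines~\cite{DFS98,May03,Sch10}, and a bootstrapping in the manner of Lipton~\cite{Lip76}. They need two further ingredients. The first is a test that certifies a large counter value by retracing a bad sequence; it takes the place of the inverse Hardy computations of~\cite{CS08,HSS14}. The second is a ranking function on cyclic words, which lets us compute in a channel without a trustworthy end marker.

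\subsection{Structure of this Paper}
Section~\ref{sec-pcs} recalls the model and states the main theorem. Section~\ref{sec-emb} describes runs in terms of embeddings, and Section~\ref{sec-up} proves the upper bounds. Section~\ref{sec-enc} sets up the encodings and programming conventions for the lower bounds, which are proved in Section~\ref{sec-reach} for reachability and in Section~\ref{sec-term} for termination.

\section{Priority Channel Systems}\label{sec-pcs}

Let $\Sigma_a=\{0,\dots,a\}$ and $\Sigma_{-1}=\emptyset$.

\begin{definition}[\cite{HSS14}]
A \emph{$d$-PCS} $S$ consists of finite sets $Q$ of states, $\mathit{Ch}$ of channels, and $\Delta$ of rules $(q,\mathit{op},q')$. Here $\mathit{op}$ is $\ch c!a$, $\ch c?a$, or $\pr{skip}$, with $\ch c\in\mathit{Ch}$ and $a\in\Sigma_d$. We let $|S|=|Q|+|\mathit{Ch}|+|\Delta|$.
\end{definition}
The operation $\pr{skip}$ is only a convenience. In our lower bounds it can be replaced by a write to a spare channel.

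\subsection{Semantics}
A \emph{configuration} consists of a state and a word of $\Sigma_d^*$ for each channel. Besides changing the state, a rule with $\ch c!a$ appends $a$ at the right end of $\ch c$, and a rule with $\ch c?a$ removes an $a$ from its left end. At any time, a \emph{superseding step} may replace a factor $aa'$ with $a\le a'$ by $a'$ in some channel.

\emph{Reachability} asks whether there is a run from one given configuration to another. \emph{State Reachability} asks for a run from a given configuration to a given state. \emph{Termination} asks whether all runs from a given configuration are finite. The number of channels is always part of the input.

\subsection{The Complexity of Each Level}
Define ordinals by
\[
\theta_0=\omega,\qquad \kappa_a=\omega^{\theta_{a-1}},\qquad \theta_a=\omega^{\kappa_a}\cdot\theta_{a-1}\qquad(a\ge1).
\]
Thus $\theta_a=\omega^{\kappa_a+\cdots+\kappa_1+1}$, and $\Omega_{2a}\le\kappa_a<\kappa_a\cdot\omega<\Omega_{2a+1}$. The classes $\F_\alpha$ are recalled in Section~\ref{ssec-hier}.

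\begin{theorem}[Complexity at a Fixed Level]\label{thm-main}
For every fixed $d\ge1$,
\begin{enumerate}
\item Reachability and State Reachability of $d$-PCSs are $\F_{\kappa_d+1}$-complete;
\item Termination of $d$-PCSs is $\F_{\kappa_d\cdot\omega}$-complete.
\end{enumerate}
\end{theorem}
This combines Theorems~\ref{thm-term-up}, \ref{thm-reach-up}, \ref{thm-reach-low}, and~\ref{thm-term-low}. Since the fast-growing hierarchy is strict \cite[Section~5]{Sch16}, Termination has no primitive-recursive reduction to Reachability at the same level.

\begin{corollary}[Inevitability]
For fixed $d\ge1$, it is $\F_{\kappa_d\cdot\omega}$-complete to decide whether all maximal runs from a given configuration of a $d$-PCS visit a given set $G$ of states.
\end{corollary}
\begin{proof}
A maximal run is infinite or ends in a configuration without successors. Such a configuration has strictly decreasing channel contents, so there are only exponentially many of them. It thus suffices to ask one Termination query and exponentially many Reachability queries about the system with $G$ removed. Conversely, Termination reduces to this problem by letting $G$ consist of a fresh state, entered from every other state by $\pr{skip}$.
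\end{proof}

From now on $d\ge1$ is fixed, and we write $\theta=\theta_{d-1}$ and $\kappa=\kappa_d=\omega^\theta$. Constants and elementary functions may depend on $d$.

\section{Priority Embeddings}\label{sec-emb}

A \emph{matching} of a word $x$ into a word $y$ is a strictly increasing, letter-preserving map from the positions of $x$ to those of $y$, such that each unmatched letter of $y$ is at most the nearest matched letter to its right, if there is one. It is \emph{tight} if $y$ is empty or the last letter of $y$ is matched. We write $x\tl y$ if there is a matching, and $x\sqsubseteq y$ if there is a tight one. Both relations are partial orders.

The relation $\sqsubseteq$ is the priority embedding: $x\sqsubseteq y$ exactly when superseding steps lead from $y$ to $x$ \cite[Lemma~3.3]{HSS14}. We extend it channelwise to configurations with equal states. The relation $\tl$ is the strong gap embedding of~\cite{SS85}, with the order of the letters reversed. A subscript $*$ denotes Higman's extension of an ordering to finite sequences.

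\subsection{Blocks}
\begin{lemma}[\cite{SS85}]\label{lem-blocks}
Let $x=x_0\,a\,x_1\cdots a\,x_k$ and $y=y_0\,a\,y_1\cdots a\,y_l$, with all $x_i,y_j\in\Sigma_{a-1}^*$. Then $x\tl y$ if and only if $x_0\tl y_0$ and $(x_1,\dots,x_k)\tl_*(y_1,\dots,y_l)$. Every matching sends $x_0$ into $y_0$, and sends $x_i$ into the factor $y_j$ that follows the image of the $i$th $a$.
\end{lemma}
\begin{proof}
No $a$ can be skipped directly before a matched letter smaller than $a$. This gives the last assertion and the forward implication. Conversely, anything can be skipped before a matched $a$, so matchings of the factors can be concatenated.
\end{proof}

A \emph{block} is a word of $\Sigma_{d-1}^*$. A \emph{block word} is a word $x_1d\cdots x_kd$ with blocks $x_i$, and we identify it with the sequence $(x_1,\dots,x_k)$. By Lemma~\ref{lem-blocks}, a matching between block words induces a $\tl_*$-embedding of these sequences that sends the first block to the first block.

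\subsection{Runs as Matchings}
Consider a path $\pi$ of rules. Suppose that it reads the word $r_{\ch c}$ from channel $\ch c$ and writes $w_{\ch c}$ to it, and that $\ch c$ initially holds $x_{\ch c}$. A matching of a word $r_{\ch c}\,y$ into $x_{\ch c}w_{\ch c}$ is \emph{causal} if each letter of $r_{\ch c}$ is sent into $x_{\ch c}$, or to a letter written earlier on $\pi$ than it is read.

\begin{lemma}\label{lem-causal}
The path $\pi$ can be executed, with interleaved superseding steps, and end with contents $(y_{\ch c})_{\ch c}$ if and only if each $r_{\ch c}y_{\ch c}$ has a tight causal matching into $x_{\ch c}w_{\ch c}$. It can be executed at all if and only if each $r_{\ch c}$ has a causal matching into $x_{\ch c}w_{\ch c}$.
\end{lemma}
\begin{proof}
Given a run, send each letter that is read or remains at the end to its origin. Any other letter was superseded by a later one of at least its priority, after everything between them had been superseded. By induction from the right, it is at most the next matched letter.

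Conversely, let each matched letter supersede the unmatched letters directly before it as soon as it is in the channel. By causality, each read then finds its image at the head of the channel, and by tightness exactly $y_{\ch c}$ remains. For the second claim, take for $y_{\ch c}$ the part of $x_{\ch c}w_{\ch c}$ after the last matched letter.
\end{proof}

A \emph{peak} of a word is a position whose letter exceeds all later letters. Cutting at the peaks gives the unique factorization $x=x^1a_1\cdots x^ka_k$ with $a_1>\cdots>a_k$ and $x^i\in\Sigma_{a_i}^*$.

\begin{lemma}\label{lem-state}
For $d$-PCSs, Reachability and State Reachability reduce to each other in exponential time.
\end{lemma}
\begin{proof}
To reduce State Reachability to Reachability, add a final state that can drain every channel.

For the converse, add rules that first write the initial contents and finally read the target contents. Both configurations then have empty channels. We seek a path on which, for each channel, the word $r$ read has a tight causal matching into the word $w$ written. In a tight matching, every unmatched letter is at most some later matched letter, so the peaks of $w$ are exactly the images of the peaks of $r$. Hence a tight causal matching exists if and only if
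\begin{enumerate}
\item $r$ and $w$ have the same peak letters $a_1>\dots>a_k$, and each peak is written before it is read; and
\item each $r^i$ has a causal matching into $w^i$.
\end{enumerate}
For sufficiency, note that the unmatched letters at the end of $w^i$ are at most $a_i$.

The new system has a channel $(\ch c,a)$ for each $\ch c$ and each $a\in\Sigma_d$. It guesses the factorizations on the fly, redirects the operations on $r^i$ and $w^i$ to $(\ch c,a_i)$, and replaces the operations on peaks by $\pr{skip}$. It checks the factorizations and condition~1 in its control, using a constant number of bits per channel. By Lemma~\ref{lem-causal}, condition~2 says precisely that the new path can be executed.
\end{proof}

\section{Fast-Growing Upper Bounds}\label{sec-up}

\subsection{Subrecursive Hierarchies}\label{ssec-hier}
We follow the conventions of~\cite{Sch16}. Ordinals are below $\varepsilon_0$ and in Cantor normal form. We write $\oplus$ and $\otimes$ for the natural sum and product, and $N(\alpha)$ for the largest coefficient occurring at any depth in $\alpha$. The ordinals below $\omega^\beta$ are closed under $\oplus$, and those below $\omega^{\omega^\beta}$ are also closed under $\otimes$. With $\lambda$ ranging over limits, put
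\[
(\gamma+1)[n]=\gamma,\qquad(\gamma+\omega^{\beta+1})[n]=\gamma+\omega^\beta\cdot(n+1),\qquad(\gamma+\omega^\lambda)[n]=\gamma+\omega^{\lambda[n]}.
\]
For a strictly increasing $h$ with $h(n)>n$, the \emph{Hardy functions} are
\[
h^0(n)=n,\qquad h^{\alpha+1}(n)=h^\alpha(h(n)),\qquad h^\lambda(n)=h^{\lambda[n]}(n).
\]
They are monotone in $n$, and satisfy $h^\alpha(n)\ge n$ and $h^{\omega^{\alpha+1}}(n)=(h^{\omega^\alpha})^{n+1}(n)$. With $H(n)=n+1$, let $F_\alpha=H^{\omega^\alpha}$.

The class $\mathscr F_{<\alpha}$ contains the functions computable in time bounded by a finite iterate of some $F_\beta$ with $\beta<\alpha$. The class $\F_\alpha$ contains the problems decidable in time $F_\alpha(p(n))$ for some $p\in\mathscr F_{<\alpha}$, and hardness for it refers to reductions in $\mathscr F_{<\alpha}$. We use the following robustness property \cite[Sections~4 and~5]{Sch16}. If $\alpha\ge\omega$ and $h,p$ are elementary, then the resources of $\F_\alpha$ suffice to compute $h^{\omega^\alpha}(p(n))$, and to simulate nondeterministic computations whose length is elementary in that number.

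\begin{fact}[cf.~\cite{BCW94}]\label{fact-norm}
If $\beta<\alpha$ and $N(\beta)\le n$, then $h^\beta(h(n))\le h^\alpha(n)$.
\end{fact}
This follows by induction on $\alpha$, since $\beta<\lambda$ and $N(\beta)\le n$ imply $\beta<\lambda[n]$.

\subsection{The Length of Bad Sequences}
A sequence $x_0,x_1,\dots$ is \emph{bad} if $x_i\not\le x_j$ whenever $i<j$. The bounds of~\cite{SS11} on such sequences do not cover nested stars, and their extension is stated without proof in~\cite{HSS14}. We prove the version that we need.

A \emph{type} is a finite sum of finite products of atoms, and an \emph{atom} is $\N$ or $\tau^*$ for a type $\tau$. Types denote ordered sets through disjoint sums, Cartesian products, and Higman's ordering. The empty product is a singleton $\mathbf 1$, and products of types are expanded by distributivity. The \emph{size} $\|\tau\|$ counts the products and atoms at all depths in $\tau$. The \emph{norm} $|x|$ of an element is the largest integer or sequence length occurring in it.

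Put $o(\N)=\omega$ and $o(\tau^*)=\omega^{\omega^{o(\tau)}}$, and extend $o$ to sums and products by $\oplus$ and $\otimes$. The coefficients of $o(\tau)$ count summands or factors, so $N(o(\tau))\le\|\tau\|$. A \emph{reflection} is a map $r$ such that $r(x)\le r(y)$ implies $x\le y$, and $|r(x)|\le|x|$.

\begin{lemma}[Residuals]\label{lem-res}
There is an elementary function $h_0$ with the following property. If $x\in\tau$ and $\|\tau\|,|x|\le n$, then $\{y\in\tau\mid x\not\le y\}$ has a reflection into a type $\tau/x$ with $o(\tau/x)<o(\tau)$ and $\|\tau/x\|\le h_0(n)$.
\end{lemma}
\begin{proof}
We proceed by structural induction. Let $\N/k$ be the sum of $k$ copies of $\mathbf 1$, and let
\[
\tau^*/(x_1,\dots,x_k)=\sum_{j=1}^k(\tau/x_1)^*\times\tau\times(\tau/x_2)^*\times\cdots\times\tau\times(\tau/x_j)^*.
\]
If $(x_1,\dots,x_k)\not\le_*y$, the greedy attempt at an embedding factors $y$ as $y_1z_1\cdots z_{j-1}y_j$ for some $j\le k$, where the $z_i$ are single elements and no element of $y_i$ is above $x_i$. Applying the inductive reflections inside each $y_i$ gives the reflection. The ordinal drops because $o(\tau^*)$ is closed under $\oplus$ and $\otimes$ and exceeds the ordinal of every factor.

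For a product of atoms, let $(A_1\times\dots\times A_k)/(x_1,\dots,x_k)$ be the sum over $i$ of the same product with $A_i$ replaced by $A_i/x_i$. A tuple $y$ goes to the first summand with $x_i\not\le y_i$. Every summand has a smaller ordinal than the product. So does their sum, because the ordinal of a product of atoms is a power of $\omega$. For a sum, replace the summand that contains $x$ by its residual.

Finally, assume $n\ge2$, and let $t_j$ bound the size of residuals for star depth at most $j$, with $t_{-1}=0$. The residual of an atom expands into at most $n^{n+1}$ products of size $O(n(t_{j-1}+n))$. Hence $t_j\le n^{O(n)}(t_{j-1}+1)$. The depth is at most $n$, so some $h_0(n)=2^{O(n^3)}$ suffices.
\end{proof}

In the rest of this section, $h\ge h_0$ is a strictly increasing elementary function with $h(n)>n$.

\begin{proposition}[Length Function Theorem]\label{prop-lft}
Let $\|\tau\|\le n$ and $o(\tau)<\alpha$. Every bad sequence $x_0,\dots,x_{L-1}$ in $\tau$ with $|x_i|\le n+i$ has $L<h^\alpha(n)$.
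\end{proposition}
\begin{proof}
Put $\tau_0=\tau$. Given a reflection of $x_i,x_{i+1},\dots$ into $\tau_i$, let $\tau_{i+1}$ be the residual of $\tau_i$ by the image of $x_i$. By badness, $x_{i+1},x_{i+2},\dots$ reflect into $\tau_{i+1}$. The ordinals $o(\tau_i)$ decrease strictly, and $N(o(\tau_i))\le\|\tau_i\|\le h^i(n)$. Fact~\ref{fact-norm} gives
\[
h^\alpha(n)\ge h^{o(\tau_0)}(h(n))\ge\cdots\ge h^{o(\tau_L)}(h^{L+1}(n))>L.\qedhere
\]
\end{proof}

\subsubsection*{The Type of a Channel}
We norm words by their length, and define
\[
U_0=\N,\qquad U_a=U_{a-1}\times U_{a-1}^*,\qquad P_{-1}=\mathbf 1,\qquad P_a=P_{a-1}+U_a\times P_{a-1}.
\]
By Lemma~\ref{lem-blocks}, $(\Sigma_a^*,\tl)$ reflects into $U_a$. Cutting a word at its last $a$, if it has one, reflects $(\Sigma_a^*,\sqsubseteq)$ into $P_a$. By induction, $o(U_a)=\theta_a$. Moreover $o(P_a)<\kappa_{a+1}$, since $\kappa_{a+1}$ exceeds $\theta_0,\dots,\theta_a$ and is closed under $\oplus$ and $\otimes$.

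The \emph{interior} of a channel word $x_0\,d\,x_1\cdots d\,x_k$, with blocks $x_i$, is the possibly empty sequence $(x_1,\dots,x_{k-1})$. Separating the outer blocks from the interior reflects $(\Sigma_d^*,\sqsubseteq)$ into $E\times U^*$, where
\begin{equation}\label{eq-type}
U=U_{d-1},\qquad E=P_{d-1}+U\times P_{d-1},\qquad o(E)<\kappa,\qquad o(U^*)=\omega^\kappa.
\end{equation}

\subsection{Termination}
\begin{theorem}\label{thm-term-up}
Termination of $d$-PCSs is in $\F_{\kappa\cdot\omega}$.
\end{theorem}
\begin{proof}
With $m$ channels, configurations reflect into $Q\times(E\times U^*)^m$. This type has exponential size and an ordinal below $\omega^{\kappa\cdot(m+1)}<\omega^{\kappa\cdot\omega}$. Channel lengths grow by at most one per step. By Proposition~\ref{prop-lft}, for a suitable $n$ exponential in the input, any run of length $h^{\omega^{\kappa\cdot\omega}}(n)$ contains configurations $C_i\sqsubseteq C_j$ with $i<j$. Superseding steps from $C_j$ to $C_i$ then close a cycle. So the system fails to terminate exactly when it has a run of this length, and such a run can be guessed.
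\end{proof}

\subsection{Reachability}
Fix a target state $q_f$. The \emph{distance} of a configuration is the least number of rules on a run from it to $q_f$; superseding steps are not counted. If $C\sqsubseteq D$, the distance of $D$ is at most that of $C$. The \emph{radius} of $S$ is the supremum of the finite distances. Let $S-\ch c$ be obtained by deleting channel $\ch c$ and replacing its operations by $\pr{skip}$.

Given $\ell$, put $u_{-1}=\epsilon$ and $u_a=u_{a-1}(a\,u_{a-1})^\ell$. By Lemma~\ref{lem-blocks}, every $x\in\Sigma_a^*$ of length at most $\ell$ satisfies $x\tl u_a$. Let $\bar u$ be the sequence of $\ell+2$ copies of $u_{d-1}$. A channel word is \emph{$\ell$-saturated} if its interior is above $\bar u$ for $\tl_*$.

\begin{lemma}\label{lem-rackoff}
Suppose that every $S-\ch c$ has radius at most $\ell$. Let $C$ have least total length among the configurations of $S$ at a finite distance $i$. Then every channel word of $C$ has length at most $i+d+1$, and none is $\ell$-saturated.
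\end{lemma}
\begin{proof}
Let $x$ be the contents of $\ch c$ in $C$. Take any path $\pi$ of at most $i$ rules that leads from $C$ to $q_f$, and a causal matching of $r_{\ch c}$ into $xw_{\ch c}$. We claim that
\begin{equation}\label{eq-used}
\text{every position of $x$ is matched or is a peak of $x$.}
\end{equation}
Indeed, delete the other positions to obtain $x'$. Each deleted letter is at most the next retained letter, whether that letter is matched or is a peak. Hence $x'\sqsubseteq x$, and the new configuration has distance at least $i$. The matching survives, so its distance is exactly $i$. By minimality, $x'=x$. As $x$ has at most $d+1$ peaks, \eqref{eq-used} gives the length bound.

Now suppose that $x=x_0\,d\cdots d\,x_k$ is $\ell$-saturated, so that $k\ge\ell+3$. We show that $\pi$ can be chosen to read at most $\ell+1$ letters $d$ from $\ch c$. This contradicts~\eqref{eq-used}, because only one $d$ is a peak.

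If $\pi$ reads a $d$ from $\ch c$, cut its run just after the first such read. From there, continue with a shortest run of $S-\ch c$ to $q_f$. The continuation has at most $\ell$ rules, and no more rules than the part it replaces. The resulting path can be executed on all channels other than $\ch c$. On $\ch c$ it reads $r_0\,d\,r_1\cdots d\,r_j$, where $j\le\ell+1$ and the blocks $r_1,\dots,r_j$ have length at most $\ell$. The original run gives $r_0\tl x_0$, and saturation gives $(r_1,\dots,r_j)\tl_*(x_1,\dots,x_k)$. By Lemma~\ref{lem-blocks}, the whole word has a matching into $x$, which is trivially causal. By Lemma~\ref{lem-causal}, the new path can be executed from $C$ in $S$.
\end{proof}

\begin{theorem}\label{thm-reach-up}
Reachability and State Reachability of $d$-PCSs are in $\F_{\kappa+1}$.
\end{theorem}
\begin{proof}
Let $S$ have $m$ channels, and suppose that every $S-\ch c$ has radius at most $\ell$, where $\ell\ge|S|$. If the distance $L$ is attained, so are all smaller ones. Choose $C_0,\dots,C_L$ at distances $0,\dots,L$ as in Lemma~\ref{lem-rackoff}. This sequence is bad, since $C_i\sqsubseteq C_j$ implies $j\le i$. It reflects into
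\[
Q\times\bigl(E\times(U^*/\bar u)\bigr)^m,
\]
with the image of $C_i$ having norm at most $i+d+1$. By~\eqref{eq-type} and Lemma~\ref{lem-res}, every factor has an ordinal below $\omega^\kappa=\omega^{\omega^\theta}$. So does the whole type, whatever $m$ is.

The size of this type is bounded by an elementary function of $\ell$ that does not involve $h$. Choose $h$ above that function and above $d+1$, and put $\Phi=h^{\omega^\kappa}$. By Proposition~\ref{prop-lft}, the radius of $S$ is at most $\Phi(h(\ell))\le\Phi^2(\ell)$.

A system without channels has radius at most $|Q|$. By induction on $m$, the radius of $S$ is at most
\[
\Phi^{2m}(|S|)\le h^{\omega^{\kappa+1}}(2|S|).
\]
State Reachability is decided by guessing a run with at most this many rules. Lemma~\ref{lem-state} extends the bound to Reachability.
\end{proof}

\section{Computing with Ordinals in PCSs}\label{sec-enc}

\subsection{Encoding Ordinals}
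The encoding of~\cite{HSS14} gains one $\omega$-exponentiation with each priority. We need to gain two, and we start with words whose letters are ordinals. For such words, write $w\succ u$ if
\[
w=p\,\gamma_0\gamma_1\cdots\gamma_k\qquad\text{and}\qquad u=p\,z_0z_1\cdots z_k,
\]
where $z_0$ is a possibly empty word of letters below $\gamma_0$, and each $z_i$ with $i\ge1$ is a possibly empty word of letters below $\gamma_i$, optionally preceded by $\gamma_i$. This is a one-pass form of the recursive path ordering~\cite{Der82} on strings; see~\cite{Tou02} for related encodings of Hardy computations. The relation is preserved by adding a common prefix and suffix, and by strictly increasing renamings of the letters. Define
\[
V(\epsilon)=0,\qquad V(w\gamma)=V_\gamma(V(w)),\qquad\text{where } V_\gamma(\xi)=\omega^{\omega^\gamma}\cdot(\xi+1).
\]

\begin{lemma}\label{lem-V}
If $u\le_*w$, then $V(u)\le V(w)$. If $w\succ u$, then $V(w)>V(u)$. If all letters of $w$ are below $\gamma$, then $V(w)<\omega^{\omega^\gamma}$.
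\end{lemma}
\begin{proof}
The ordinal $V_\gamma(\xi)$ exceeds $\xi$, is strictly increasing in $\xi$, and is monotone in $\gamma$. This gives the first claim.

Next, the ordinals below $V_\gamma(\xi)$ are closed under $V_{\gamma'}$ for $\gamma'<\gamma$. To see this, put $W=\omega^{\omega^\gamma}$ and $W'=\omega^{\omega^{\gamma'}}$, so that $W'W=W$. If $\eta<W\xi+W$, then $\eta+1\le W\xi+\zeta$ for some $\zeta<W$, and $V_{\gamma'}(\eta)\le W\xi+W'\zeta<W\xi+W$.

The case $\xi=0$ is the third claim. For the second, the closure property yields $V(p\,z_0\cdots z_i)<V(p\,\gamma_0\cdots\gamma_i)$ by induction on $i$.
\end{proof}

In the other direction, let $\sigma(k)=0^k$ for finite $k$. For infinite $\alpha$, take $\gamma$ with $\omega^{\omega^\gamma}\le\alpha<\omega^{\omega^{\gamma+1}}$. Expand $\alpha=W^k\alpha_k+\cdots+W\alpha_1+\alpha_0$ in base $W=\omega^{\omega^\gamma}$, with digits $\alpha_i<W$, $k\ge1$, and $\alpha_k\ne0$. With $g=\gamma+1$, put
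\[
\sigma(\alpha)=\sigma(\alpha_k)\,g\,\sigma(\alpha_{k-1})\,g\cdots g\,\sigma(\alpha_0).
\]
The words $\sigma(\alpha_i)$ only use letters below $g$. If $\lambda$ is a limit and $\alpha<\omega^{\omega^\lambda}$, then all letters of $\sigma(\alpha)$ are below $\lambda$.

\begin{lemma}\label{lem-sigma}
If $\alpha>\beta$, then $\sigma(\alpha)\succ\sigma(\beta)$.
\end{lemma}
\begin{proof}
We use induction on $\alpha$, the finite case being clear. Expand $\beta$ in the base $W$ of $\alpha$, so that $\sigma(\beta)=\sigma(\beta_l)\,g\cdots g\,\sigma(\beta_0)$ with $0\le l\le k$.

If $l<k$, take $p=\epsilon$. Replace the first $g$ of $\sigma(\alpha)$ by $\sigma(\beta_l)$, replace the next $l$ occurrences by $g\,\sigma(\beta_{l-1}),\dots,g\,\sigma(\beta_0)$, and erase all other letters.

If $l=k$, let $i$ be the largest index with $\alpha_i\ne\beta_i$. Keep everything before $\sigma(\alpha_i)$, and use the induction hypothesis $\sigma(\alpha_i)\succ\sigma(\beta_i)$. Replace the later occurrences of $g$ by $g\,\sigma(\beta_{i-1}),\dots,g\,\sigma(\beta_0)$, and erase the other later letters.
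\end{proof}

\subsection{Robustness}
We define \emph{values} $v_a\colon\Sigma_a^*\to\theta_a$ and \emph{codes} $s_a\colon\theta_a\to\Sigma_a^*$. Let $v_0(0^k)=k$ and $s_0(k)=0^k$. For $a\ge1$, let
\begin{align*}
v_a(x_0\,a\,x_1\cdots a\,x_k)&=\omega^{\kappa_a}\cdot v_{a-1}(x_0)+V\bigl(v_{a-1}(x_1)\cdots v_{a-1}(x_k)\bigr),\\
s_a(\omega^{\kappa_a}\cdot\beta+\alpha)&=s_{a-1}(\beta)\,a\,s_{a-1}(\gamma_1)\cdots a\,s_{a-1}(\gamma_k),
\end{align*}
where $x_i\in\Sigma_{a-1}^*$, $\alpha<\omega^{\kappa_a}$, and $\sigma(\alpha)=\gamma_1\cdots\gamma_k$. The term $V(\cdots)$ is below $\omega^{\kappa_a}$ by Lemma~\ref{lem-V}.

For blocks we write $v=v_{d-1}$ and $s=s_{d-1}$. For sequences of blocks, and for $\alpha<\omega^\kappa$ with $\sigma(\alpha)=\gamma_1\cdots\gamma_k$, we put
\[
\bar v(x_1,\dots,x_k)=V\bigl(v(x_1)\cdots v(x_k)\bigr),\qquad \bar s(\alpha)=\bigl(s(\gamma_1),\dots,s(\gamma_k)\bigr).
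\]

\begin{proposition}[Robustness]\label{prop-robust}
The maps $v_a$ and $\bar v$ are monotone for $\tl$ and $\tl_*$ respectively. The maps $v_a\circ s_a$ and $\bar v\circ\bar s$ are strictly increasing.
\end{proposition}
\begin{proof}
We use induction on $a$. Monotonicity follows from Lemmata~\ref{lem-blocks} and~\ref{lem-V}. If $\alpha>\alpha'$, then $\sigma(\alpha)\succ\sigma(\alpha')$. This persists after renaming the letters by $v_{a-1}\circ s_{a-1}$, so the term $V(\cdots)$ is strictly increasing in $\alpha$. The leading coefficient $v_{a-1}(s_{a-1}(\beta))$ is strictly increasing in $\beta$. The same arguments apply to $\bar v$ and $\bar s$.
\end{proof}

Represent ordinals as terms with unary coefficients. In the definition of $\sigma(\alpha)$, the digits are smaller terms than $\alpha$, and $k$ is at most the size of $\alpha$. Hence $\sigma$, $s$, and $\bar s$ are computable in elementary time.

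The \emph{descent} from $(\alpha,n)$ is the sequence $\alpha_n=\alpha$, $\alpha_{i+1}=\alpha_i[i]$, which stops at some $\alpha_M=0$. Since $H^{\alpha_i}(i)\le H^{\alpha_{i+1}}(i+1)$, we have
\begin{equation}\label{eq-descent}
M\ge H^\alpha(n).
\end{equation}
The step from $\alpha_i$ to $\alpha_{i+1}$ multiplies the size of the term by at most $i+1$. Thus $\alpha_i$ is computable in time elementary in $i$ and the size of $\alpha$.

\subsection{Programming Conventions}
We describe $d$-PCSs as nondeterministic programs, in which a failed check blocks. An execution is \emph{complete} if it reaches the end of the program. A program \emph{accepts} if it has a complete execution from empty channels. Subroutines are inlined, each occurrence with its own auxiliary channels, and the initialization of channels is left implicit.

\subsubsection*{Registers and Lossy Counters}
A \emph{register} holding a block $x$ is a channel with contents $xd$. It is accessed by \emph{passes}. A pass reads a word $x'd$ and writes a word $yd$, where $x'$ and $y$ are blocks and the final $d$ is written after all the reading. By Lemma~\ref{lem-causal}, $x'\tl x$, and the register afterwards holds some $y'\tl y$. Equality is possible in both places.

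A register holding $0^k$ is a \emph{lossy counter}: one pass performs an increment, a decrement, or a zero test, and the value may drop at any time. As usual~\cite{May03,Sch10}, transfer loops implement copying, sums, minima, $2^x$, and $\lfloor\log_2x\rfloor$ \emph{weakly}. This means that the routine always halts or blocks, that its result is at most the nominal one, and that its other arguments do not increase. Moreover, some execution gives the nominal result and preserves the other arguments. All assignments to counters below are weak.

\subsubsection*{Bounded Programs}
A \emph{bounded program} also has \emph{exact counters}. They start at $0$, never suffer losses, range over $\{0,\dots,B\}$, and can be tested for $0$ and for $B$. The \emph{bound} $B$ is a parameter of the semantics. A constant number of exact counters simulates a Turing machine that is given $B$ in binary and uses $O(\log B)$ cells~\cite{FMR68}. The next lemma is the familiar simulation on a budget~\cite{May03,Sch10}.

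\begin{lemma}[Budgets]\label{lem-budget}
Let $A$ be a bounded program and $\ch b$ a lossy counter that it does not use. The exact counters of $A$ can be replaced by lossy ones, giving a program $\bud Ab$ that never increases $\ch b$. The complete executions of $\bud Ab$ that both start and end with $\ch b=B$ project exactly onto the complete executions of $A$ with bound $B$.
\end{lemma}
\begin{proof}
Represent each exact counter by two lossy counters, set at the start by $\ch e:=0$ and $\ch e':=\ch b$. Increments and decrements move a unit between them, and the two tests become zero tests. At the end, execute $\ch b:=\min(\ch b,\ch e+\ch e')$ for every pair. If $\ch b$ starts and ends at $B$, then each sum equalled $B$ between any two simulated instructions. So nothing was lost and all tests were correct. Conversely, every execution of $A$ can be reproduced without losses.
\end{proof}
We call these executions \emph{faithful}. If $A$ also uses the exact counters of an enclosing program, the construction leaves those counters as they are.

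\subsubsection*{The Source Problem}
Let $T(i+1)=2^{T(i)}$. We choose the constant $T(0)$ so large that $\log_2T(i)$ exceeds, for all $i$, each of the finitely many elementary functions of $i$ used below.

Minsky machines simulate Turing machines with exponential overhead~\cite{FMR68}. Hence every problem in $\F_\alpha$, for $\alpha\ge\omega$, has a reduction in $\mathscr F_{<\alpha}$ that produces a unary number $n$ and a Minsky machine $A$ such that
\begin{equation}\label{eq-source}
\begin{aligned}
&\text{on positive instances, $A$ accepts within $T(F_\alpha(n))$ steps;}\\
&\text{on negative instances, $A$ does not accept.}
\end{aligned}
\end{equation}
We regard $A$ as a bounded program that never tests for its bound.

\section{Hardness of Reachability}\label{sec-reach}

Let $f(n)$ be the last index of the descent from $(\omega^{\omega^{\theta[n]}},n)$. Since $\omega^{\omega^{\theta[n]}}=(\omega^\kappa)[n]$, inequality~\eqref{eq-descent} gives $f(n)\ge F_\kappa(n)$. We show that a constant number of new channels lifts the range of exact counters by one application of $f$.

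\begin{proposition}[Lifting]\label{prop-lift}
From a bounded program $A$, one can construct a bounded program $A'$ such that, for every $n$, $A'$ accepts with bound $T(n)$ if and only if $A$ accepts with bound $T(f(n))$. The program $A'$ consists of $\bud Ab$ and a fixed amount of further code.
\end{proposition}

For the proof, fix the bound $T(n)$ of $A'$, from which $A'$ can compute $n$. Let $M=f(n)$, let $\alpha_n>\dots>\alpha_M=0$ be the descent above, and put $\delta_i=\bar s(\alpha_i)$. Then $\delta_M$ is empty, and $\delta_n,\dots,\delta_M$ is bad by Proposition~\ref{prop-robust}. Define the \emph{rank} of a sequence $x$ of blocks as
\[
\rho(x)=\min\{i\mid n\le i\le M,\ \delta_i\tl_*x\}.
\]
Thus $\rho(\delta_i)=i$, and $x\tl_*y$ implies $\rho(x)\ge\rho(y)$.

A subprogram with its own bound $B$ can decide whether $B=T(i)$ for some $i\ge n$. If so, it has enough space to follow the descent up to index $i+1$ and to compute the codes. In particular, it can compare $i$ with $M$.

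\subsection{Generating the Budget}
Let $G$ be a bounded subprogram that blocks if its bound is $T(M)$ and completes otherwise. Define
\[
\pr{Gen}:\qquad \ch b:=0;\quad\textbf{loop}\ \{\bud Gb;\ \ch b:=\ch b+1\},
\]
where \textbf{loop} repeats its body any number of times. Without losses, $\pr{Gen}$ can produce $\ch b=T(M)$. It cannot produce more. Indeed, a complete execution of $\bud Gb$ that starts with $\ch b=T(M)$ is not faithful, so it lowers $\ch b$ before the increment.

\subsection{Storing Sequences of Blocks}
The \emph{marker} is the block $\mu=s(\theta[n]+2)$, which is nonempty since $v(\mu)>0$. A block $x$ is \emph{ordinary} if $\mu\not\tl x$. The blocks of the $\delta_i$ are codes of ordinals at most $\theta[n]+1$, so they are ordinary by Proposition~\ref{prop-robust}. With its exact counters, $A'$ can produce $\mu$. It can also check on the fly that a block is ordinary, by running the subset construction on an automaton with $|\mu|+1$ states.

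A \emph{store} is a channel initialized with $\mu d$ and accessed by passes of the following kind. A pass reads some blocks and then the marker, each followed by $d$. Meanwhile it writes blocks that it checks to be ordinary, each followed by $d$. After all the reading, it writes $\mu d$. When we speak of the sequence read or written by a pass, we omit the marker.

\begin{lemma}\label{lem-store}
In a series of complete passes over a store, each pass after the first reads a sequence that is $\tl_*$-below the sequence written by the preceding pass.
\end{lemma}
\begin{proof}
Apply Lemmata~\ref{lem-causal} and~\ref{lem-blocks} to the entire history of the channel. The marker read at the end of the $t$th pass is matched into a block that is not ordinary, hence into a written marker. By causality, this is one of the first $t$ markers written, counting the initial one. Distinct blocks go to distinct blocks in increasing order, so it is the $t$th. The blocks between consecutive markers are therefore matched as claimed.
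\end{proof}
A \emph{scan} is a pass that writes back what it reads.

\subsection{Testing the Budget}
We use two stores $\ch X$ and $\ch Y$, and the following bounded subprogram $K$. If its bound is $T(i)$ with $n\le i<M$, it scans both stores, reading sequences $x$ and $y$, and checks that
\begin{equation}\label{eq-check}
\rho(y)\le i\quad\Longrightarrow\quad\rho(x)\le i+1.
\end{equation}
For any other bound it simply completes. The check only requires running automata for the conditions $\delta_k\tl_*x$ and $\delta_k\tl_*y$ with $k\le i+1$, which takes space elementary in $i$.

The scans are driven by the exact counters of $A'$, and the counters of $K$ only serve to observe the letters. Thus a complete execution of $\bud Kj$, faithful or not, performs nothing but correct scans on the stores. The program $\pr{Test}$ is as follows.

\begin{quote}
\begin{tabbing}
\quad\=\quad\=\kill
write the empty sequence to $\ch X$;\\
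\textbf{loop} \{\\
\>write an arbitrary sequence of ordinary blocks to $\ch Y$;\\
\>$\ch j:=0$;\quad \textbf{loop} \{$\bud Kj$;\ $\ch j:=\ch j+1$\};\\
\>$\ch b:=\lfloor\log_2\ch b\rfloor$;\quad $\ch b:=\min(\ch b,\ch j-1)$;\\
\>scan $\ch Y$ and write the sequence read to $\ch X$\\
\};\\
check that $\ch b\ge T(n)$;\quad scan $\ch X$ and check that the sequence read has rank $n$.
\end{tabbing}
\end{quote}
Writing a sequence to a store means making a pass that discards what it reads. The check on $\ch b$ decrements it $T(n)$ times. Iterations of the outer loop are called \emph{rounds}. The purpose of the inner loop is that an error lowers $\ch j$, so that $\ch j$ cannot get past a value without one faithful check at that value.

\begin{lemma}\label{lem-test}
$\pr{Test}$ has a complete execution from $\ch b=T(M)$, and none from a smaller value.
\end{lemma}
\begin{proof}
From $\ch b=T(M)$, perform one lossless round for each $k=M-1,\dots,n$. The round starts with $\delta_{k+1}$ in $\ch X$ and $\ch b=T(k+1)$. It writes $\delta_k$ to $\ch Y$ and raises $\ch j$ to $T(k)+1$. Every check~\eqref{eq-check} succeeds, since the two ranks are $k$ and $k+1$. The final checks succeed as well.

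Conversely, consider any complete execution. Call a boundary of a round \emph{$i$-good} if, at that moment, $\ch b\ge T(i)$ and the sequence last written to $\ch X$ has rank at most $i$. By the final checks and Lemma~\ref{lem-store}, the exit from the outer loop is $n$-good.

Suppose that the end of a round is $i$-good, with $n\le i<M$. We show that its beginning is $(i+1)$-good. The assignments to $\ch b$ show that $\ch b\ge2^{T(i)}=T(i+1)$ at the beginning, and that the inner loop ended with $\ch j>T(i)$. Consider its first iteration that ends with $\ch j>T(i)$. There, $\bud Kj$ started with $\ch j\le T(i)$ and ended with $\ch j\ge T(i)$. It was therefore faithful with bound $T(i)$, and the sequences $x$ and $y$ that it read satisfy~\eqref{eq-check}.

By Lemma~\ref{lem-store}, the sequence written to $\ch X$ at the end of the round is below $y$. Hence $\rho(y)\le i$, and so $\rho(x)\le i+1$. By the same lemma, $x$ is below the sequence last written to $\ch X$ before the round. That sequence thus has rank at most $i+1$, as required.

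Before the first round, the sequence last written to $\ch X$ is empty and has rank $M$. So this backward induction cannot run out of rounds before it reaches an $M$-good moment. Since $\ch b$ never increases, its initial value was at least $T(M)$.
\end{proof}

\subsection{Wrapping It Up}
\begin{proof}[Proof of Proposition~\ref{prop-lift}]
Let $A'$ be $\pr{Gen};\ \bud Ab;\ \pr{Test}$. In a complete execution, $\ch b\le T(M)$ before $\bud Ab$ and $\ch b\ge T(M)$ after it. The simulation of $A$ is therefore faithful with bound $T(M)$. Conversely, if $A$ accepts with that bound, the three parts can be completed in turn with $\ch b=T(M)$.
\end{proof}

\begin{theorem}\label{thm-reach-low}
Reachability and State Reachability of $d$-PCSs are $\F_{\kappa+1}$-hard.
\end{theorem}
\begin{proof}
Take $n$ and $A$ as in~\eqref{eq-source} for $\alpha=\kappa+1$, and apply Proposition~\ref{prop-lift} $2n+1$ times. The resulting program accepts with bound $T(1)$ exactly when $A$ accepts with bound $T(f^{2n+1}(1))$. Since
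\[
f^{2n+1}(1)\ge F_\kappa^{n+1}(F_\kappa^n(1))\ge F_\kappa^{n+1}(n)=F_{\kappa+1}(n),
\]
this happens exactly on positive instances.

Each application after the first rewrites only the fixed code added by the previous one, so the program has size $O(|A|+n)$. It has a constant number of exact counters with the constant bound $T(1)$, and these can be kept in the control state. We obtain an instance of State Reachability, and Lemma~\ref{lem-state} concludes the proof.
\end{proof}

\section{Hardness of Termination}\label{sec-term}

We now build a system that can follow a descent from $\omega^{\kappa\cdot(n+1)}$, holding one digit below $\omega^\kappa$ in each channel. The blocks in these channels are not bounded in advance, so no fixed marker is available. We use instead an operation that makes progress even if it misjudges where the contents of a channel end.

\subsection{Decreasing a Block}
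The routines below share a lossy counter $\ch b$, which they never increase. To do something ``at most $\ch b$ times'', they decrement a private copy of it. They \emph{emit} their output letter by letter, and the caller decides what to do with each letter. A routine is \emph{finite} if it has no infinite execution.

\begin{lemma}\label{lem-below}
For $0\le a<d$, there are finite routines $\pr{Below}_a$ and $\pr{Shrink}_a$ with the following properties.
\begin{enumerate}
\item If a register $\ch r$ holds $x\in\Sigma_a^*$, every complete execution of $\pr{Below}_a(\ch r)$ emits some $y\in\Sigma_a^*$ with $v_a(y)<v_a(x)$, and leaves some $x'\tl x$ in $\ch r$. If $x=s_a(\alpha)$, $\beta<\alpha$, and $|s_a(\beta)|\le\ch b$, then it can emit $s_a(\beta)$ without losses.
\item Fed with a sequence $x_1,\dots,x_k$ of words of $\Sigma_a^*$, every complete execution of $\pr{Shrink}_a$ emits a sequence $y_1,\dots,y_l$ of such words with $v_a(x_1)\cdots v_a(x_k)\succ v_a(y_1)\cdots v_a(y_l)$. If $w\succ u$ and it is fed with the codes of the letters of $w$, then it can emit the codes of the letters of $u$ without losses, provided that their number and their lengths are at most $\ch b$.
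\end{enumerate}
\end{lemma}
\begin{proof}
$\pr{Below}_0$ makes a pass that writes back what it reads, and emits strictly fewer $0$'s than it reads.

$\pr{Shrink}_a$ first emits some of its input words unchanged. It then loads the next word into a private register, and calls $\pr{Below}_a$ on that register at most $\ch b$ times, each call giving one output word. It treats every later word in the same way, except that it may also emit the word while loading it. This follows the definition of $\succ$. Losses in the private register are harmless because $v_a$ is monotone. So part~1 implies part~2.

For $a\ge1$, $\pr{Below}_a(\ch r)$ makes one pass, reading and writing back some $x_0\,a\,x_1\cdots a\,x_k\tl x$. During the pass it does one of two things.
\begin{itemize}
\item It loads $x_0$ into a private register and calls $\pr{Below}_{a-1}$ on it. It then emits any word of $(a\Sigma_{a-1}^*)^*$ of length at most $\ch b$.
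\item It emits $x_0$ and feeds $x_1,\dots,x_k$ to $\pr{Shrink}_{a-1}$, emitting each output word preceded by $a$.
\end{itemize}
The first option lowers the coefficient of $\omega^{\kappa_a}$ in $v_a$. The second keeps it and lowers the remainder, by Lemma~\ref{lem-V}. To emit $s_a(\beta)$ from $s_a(\alpha)$, use the first option if $\alpha$ and $\beta$ have different quotients by $\omega^{\kappa_a}$. Otherwise use the second option and Lemma~\ref{lem-sigma}. Every loop is bounded by $\ch b$ or by the length of an input.
\end{proof}

\subsection{Decreasing a Channel}
Let a channel $\ch X$ hold a block word. The finite routine $\pr{Dec}(\ch X)$ reads the first block, writing it back and loading it into a private register $\ch r$. It then reads at most $\ch b$ further blocks. Each of these must agree, letter by letter, with the word emitted by a new call to $\pr{Below}_{d-1}(\ch r)$. These further blocks are fed to $\pr{Shrink}_{d-1}$, whose output blocks are appended to $\ch X$. All blocks are read and written with their final $d$, so $\ch X$ again holds a block word afterwards.

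Say that $\ch X$ \emph{represents} $\alpha<\omega^\kappa$ if it holds a block $s(\gamma)$ followed by $\bar s(\alpha)$, where $\gamma<\theta$ exceeds all letters of $\sigma(\alpha)$. Let $\beta<\alpha$. By Lemmata~\ref{lem-sigma} and~\ref{lem-below}, a lossless execution of $\pr{Dec}$ turns a representation of $\alpha$ into one of $\beta$ with the same $\gamma$, provided that $\ch b$ bounds the lengths of both.

To analyze arbitrary executions, we rank words of ordinals up to rotation. If $w$ is nonempty and its largest letter $\nu$ occurs $k$ times, take a rotation $\nu w_1\cdots\nu w_k$ of $w$ and put
\[
\Psi(w)=\bigl(\nu,\ k,\ V(w_1)\oplus\cdots\oplus V(w_k)\bigr).
\]
Let $\Psi(\epsilon)=(0,0,0)$, and order these triples lexicographically. The map $\Psi$ is invariant under rotation.

It is also monotone for $\le_*$. Indeed, let $u\le_*w$. The first two components of $\Psi(u)$ are lexicographically at most those of $\Psi(w)$. If they are equal, the embedding is a bijection on the occurrences of $\nu$. The cyclic factors of $u$ then embed into the corresponding ones of $w$, and Lemma~\ref{lem-V} applies.

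Let $\Psi(\ch X)$ be the image under $\Psi$ of the word of $v$-values of the blocks in $\ch X$. By Lemma~\ref{lem-blocks} and Proposition~\ref{prop-robust}, superseding steps never increase it.

\begin{lemma}\label{lem-dec}
Every complete execution of $\pr{Dec}(\ch X)$ strictly decreases $\Psi(\ch X)$.
\end{lemma}
\begin{proof}
Replace all blocks by their values. Let $x$ and $z$ be the contents before and after the execution. The routine reads a word $\gamma u$ and writes a word $\gamma u'$. By Lemma~\ref{lem-below}, all letters of $u$ are below $\gamma$, and $u\succ u'$. Hence all letters of $u'$ are below $\gamma$ too. The word $x$ is nonempty, because the routine reads before it writes. Lemmata~\ref{lem-causal} and~\ref{lem-blocks} give an embedding
\[
\gamma\,u\,z\le_*x\,\gamma\,u'
\]
that sends the first letter to the first letter of $x$. In particular, $\gamma\le\max x$.

If the image of $\gamma u$ extends beyond $x$, then $z\le_*u'$. All letters of $z$ are then below $\max x$, so $\Psi(z)<\Psi(x)$.

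Otherwise $x=x'x''$ with $\gamma u\le_*x'$ and $z\le_*x''\gamma u'$, and
\[
\Psi(z)\le\Psi(x''\gamma u')=\Psi(\gamma u'x'')<\Psi(\gamma ux'')\le\Psi(x).
\]
For the strict inequality, note that neither $u$ nor $u'$ contains a largest letter of the surrounding word. Replacing $u$ by $u'$ therefore changes a single cyclic factor, from some $puq$ to $pu'q$. Since $puq\succ pu'q$, its $V$-value drops.
\end{proof}

\subsection{Wrapping It Up}
\begin{theorem}\label{thm-term-low}
Termination of $d$-PCSs is $\F_{\kappa\cdot\omega}$-hard.
\end{theorem}
\begin{proof}
Take $n$ and $A$ as in~\eqref{eq-source} for $\alpha=\kappa\cdot\omega$. The following program has size polynomial in $n+|A|$. It computes $T(n)$ by $n$ weak exponentiations.
\begin{quote}
\begin{tabbing}
\quad\=\quad\=\kill
let $\ch X_{n+1}$ represent $1$, and let $\ch X_n,\dots,\ch X_0$ represent $0$;\quad $\ch b:=T(n)$;\\
\textbf{loop} \{\\
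\>$\ch b:=2^{\ch b}$;\quad choose $j\le n+1$;\quad $\pr{Dec}(\ch X_j)$;\\
\>for each $k<j$: read a block word of length at most $\ch b$ from $\ch X_k$,\\
\>\>then write a block word of length at most $\ch b$ to $\ch X_k$\\
\};\\
\textbf{repeat forever} \{$\ch t:=\ch b$;\ $\bud Ab$, decrementing $\ch t$ at each step of $A$\}.
\end{tabbing}
\end{quote}
We show that it has an infinite run exactly on positive instances. This suffices, as $\F_{\kappa\cdot\omega}$ is closed under complement.

Suppose that there is an infinite run. Each iteration of the first loop is finite. By Lemma~\ref{lem-dec}, each complete iteration decreases $(\Psi(\ch X_{n+1}),\dots,\Psi(\ch X_0))$ lexicographically. So the run enters the second loop. Its iterations are finite because of the clock $\ch t$, and hence infinitely many are completed. The counter $\ch b$ no longer increases, so it is eventually constant. From then on the simulations are faithful, and $A$ accepts.

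Conversely, let the instance be positive, and let $\alpha_n>\dots>\alpha_M=0$ be the descent from $(\omega^{\kappa\cdot(n+1)},n)$. By~\eqref{eq-descent}, $M\ge F_{\kappa\cdot\omega}(n)$. We describe a lossless run in which, after $i-n$ iterations, $\ch b=T(i)$ and the channels $\ch X_{n+1},\dots,\ch X_0$ represent the digits of $\alpha_i$ in base $\omega^\kappa$.

To go from $\alpha_i$ to $\alpha_{i+1}$, choose the most significant position $j$ at which the digits differ. That digit decreases, so $\pr{Dec}$ can update it. Empty each lower channel and write a representation of its new digit, using the least admissible $\gamma$. All the words involved have length elementary in $i$, so $\ch b=T(i+1)$ is large enough.

The run leaves the first loop with $\ch b=T(M)\ge T(F_{\kappa\cdot\omega}(n))$. It can then repeat the accepting computation of $A$ forever.
\end{proof}

\section{Concluding Remarks}
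The two $\F_{\varepsilon_0}$-complete problems of~\cite{HSS14} split into two interleaved hierarchies of complete problems, with indices
\[
\kappa_1+1<\kappa_1\cdot\omega<\kappa_2+1<\kappa_2\cdot\omega<\cdots
\]
converging to $\varepsilon_0$. The difference lies in how channels combine. In our upper bound for Termination, each channel adds $\kappa_d$ to the index. In the one for Reachability, it only contributes a bounded number of further applications of a function of index $\kappa_d$.

Both lower bounds use an unbounded number of channels, and we have not determined the exact complexity when this number is fixed too. Nor have we treated the generalized alphabets of~\cite{HSS14}, in which messages carry data. The test of Section~\ref{sec-reach} uses little more than an efficiently computable bad sequence and a way of scanning its elements, so it may be useful for other well-structured models.

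\end{document}
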